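# A short proof that CZF does not have the existence property

Claude

*Autonomous unpublished manuscript*

**Abstract.** Swan proved that CZF defines no full set of multivalued functions from $\omega^\omega$ to $\omega$, and hence lacks even the weak existence property. We give a short proof using the ordinary topological model over one countable space. It applies already to multivalued functions from $\omega$ to $2$, and it needs only the consistency of CZF. Changing the space extends Swan's theorem to CZF with relativized dependent choice.

## 1. Introduction

Write $\mathrm{mv}(A,B)$ for the class of relations $r\subseteq A\times B$ with domain $A$. A set $c\subseteq\mathrm{mv}(A,B)$ is *full* if every $r\in\mathrm{mv}(A,B)$ has a subset belonging to $c$. The Fullness axiom says that a full set exists for all $A,B$. Over the other axioms of CZF it is equivalent to Subset Collection [2].

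A theory $T$ *defines* a set with property $\varphi$ if, for some formula $\chi$ with only $x$ free,
$$T\vdash\exists!x\,\chi(x)\qquad\text{and}\qquad T\vdash\forall x\,(\chi(x)\to\varphi(x)).$$
It has the *existence property* (EP) if it defines a set with property $\varphi$ whenever it proves the sentence $\exists x\,\varphi(x)$. It has the *weak existence property* (wEP) if, under the same hypothesis, it defines an inhabited set all of whose elements have property $\varphi$.

**Previous results.** Friedman and Ščedrov [4] showed that IZF lacks EP. Rathjen [8] proved wEP for the variants of CZF in which Subset Collection is dropped, or replaced by Exponentiation or Power Set. He conjectured that CZF itself lacks wEP. Swan [10] proved this by showing that CZF defines no full subset of $\mathrm{mv}(\omega^\omega,\omega)$.

Swan's is the only earlier proof I know. It works in ZFC and compares three realizability models over a purpose-built combinatory algebra, using a group of automorphisms and a reduction from the halting problem. Swan conjectured that the consistency of CZF is a sufficient assumption, and left open the case of CZF with choice principles.

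**Theorem 1.** *CZF defines no full subset of $\mathrm{mv}(\omega,2)$, and no full subset of $\mathrm{mv}(\omega^\omega,\omega)$. Hence CZF has neither EP nor wEP.*

**What is new.** The main contribution is the proof of Theorem 1 in §§2–4. It has two steps.

1. In any topological model, an existential theorem of CZF has a ground-model witness on any open set whose points have least neighbourhoods.
2. On one particular space, this is incompatible with a definable full set.

No realizability, computability or symmetry argument is used. The only model-theoretic input is the textbook soundness of topological models.

The assertion about $\mathrm{mv}(\omega,2)$ strengthens Swan's theorem. Section 5, which is not needed for Theorem 1, proves Swan's consistency conjecture and answers the question about choice for countable choice, DC and RDC.

**Borrowed ideas.** Step 1 adds a root below a model, as in Aczel's slash [1] and Smoryński's gluing [9]. Lower nodes are also used to constrain definable sets in [4] and [10]. Verifying Fullness by freezing a relation at a Kripke node is an idea of Lubarsky [7].

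## 2. Preliminaries

Bounded quantifiers are abbreviations. The formulas $z=(x,y)$ and $r\in\mathrm{mv}(a,b)$ are bounded. We group the axioms of CZF as follows.

- Extensionality, Pairing, Union, Bounded Separation and Infinity. Each can be written as the universal closure of $\delta$ or of $\exists y\,\delta$, with $\delta$ bounded.
- Set Induction: $\forall x\,((\forall y\in x\,\varphi(y))\to\varphi(x))\to\forall x\,\varphi(x)$.
- Strong Collection: $(\forall x\in a\,\exists y\,\varphi)\to\exists b\,(\forall x\in a\,\exists y\in b\,\varphi\ \wedge\ \forall y\in b\,\exists x\in a\,\varphi)$.
- Fullness.

For Infinity, $\delta$ says that $y$ contains $\emptyset$, is closed under successor, and contains only $\emptyset$ and successors of its elements. By Set Induction this characterizes the least inductive set $\omega$.

We argue in ZF until §5. As usual with class models, forcing is defined formula by formula, and inductions on formulas and derivations are external.

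### Topological models

Let $X$ be a topological space. Recursively, a *name* is a function from a set of names to the open subsets of $X$. The letters $\rho,\sigma,\tau$ denote names. Each sentence $\varphi$ with names as parameters has an open truth value $[\![\varphi]\!]$.

The operations $\bot,\wedge,\vee$ are interpreted by $\emptyset,\cap,\cup$, and
$$[\![\varphi\to\psi]\!]=\operatorname{Int}\{p: p\in[\![\varphi]\!]\Rightarrow p\in[\![\psi]\!]\},$$
$$[\![\exists x\,\varphi]\!]=\bigcup_\sigma[\![\varphi(\sigma)]\!],\qquad [\![\forall x\,\varphi]\!]=\operatorname{Int}\bigcap_\sigma[\![\varphi(\sigma)]\!].$$
Atomic values are defined by recursion. We have
$$[\![\sigma\in\tau]\!]=\bigcup_{\rho\in\operatorname{dom}\tau}\tau(\rho)\cap[\![\sigma=\rho]\!],$$
and $[\![\sigma=\tau]\!]$ is the largest open $U$ such that $U\cap\sigma(\rho)\subseteq[\![\rho\in\tau]\!]$ for all $\rho\in\operatorname{dom}\sigma$, and likewise with $\sigma,\tau$ exchanged.

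Write $p\Vdash\varphi$ for $p\in[\![\varphi]\!]$, and $U\Vdash\varphi$ for $U\subseteq[\![\varphi]\!]$.

**Soundness** ([6]; [3, Ch. 8]). *The sentences forced at a point are closed under intuitionistic deduction with equality. They include the axioms of IZF, and hence those of CZF.*

The *standard name* $\check a$ of a set $a$ has domain $\{\check b:b\in a\}$ and constant value $X$. **In forced formulas we write $a$ for $\check a$.** Since $[\![\sigma\in a]\!]=\bigcup_{b\in a}[\![\sigma=b]\!]$, the equality laws give
$$[\![\exists x\in a\,\varphi(x)]\!]=\bigcup_{b\in a}[\![\varphi(b)]\!],\qquad [\![\forall x\in a\,\varphi(x)]\!]=\operatorname{Int}\bigcap_{b\in a}[\![\varphi(b)]\!].\tag{1}$$
For bounded $\delta$ and every point $p$,
$$p\Vdash\delta(a_1,\dots,a_n)\iff\delta(a_1,\dots,a_n).\tag{2}$$
This follows by $\in$-induction for atomic formulas, and then by induction on $\delta$ using (1). In particular, standard names correctly represent $\omega$, $2$, ordered pairs and Cartesian products.

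## 3. Existential theorems have standard witnesses

**Proposition 2.** *Let $P\subseteq X$ be open, and suppose that each point of $P$ has a least open neighbourhood. If CZF proves the sentence $\exists x\,\chi(x)$, then $P\Vdash\chi(\check c)$ for some set $c$.*

*Proof.* We add a root $*$ below $P$ at which only standard names are available. For sentences with sets as parameters, define:

- $*\Vdash\varphi$ iff $\varphi$ is true, when $\varphi$ is atomic or $\bot$;
- $*\Vdash\varphi\wedge\psi$ iff $*\Vdash\varphi$ and $*\Vdash\psi$;
- $*\Vdash\varphi\vee\psi$ iff $*\Vdash\varphi$ or $*\Vdash\psi$;
- $*\Vdash\exists x\,\varphi(x)$ iff $*\Vdash\varphi(a)$ for some set $a$;
- $*\Vdash\varphi\to\psi$ iff ($*\Vdash\varphi$ implies $*\Vdash\psi$) and $P\Vdash\varphi\to\psi$;
- $*\Vdash\forall x\,\varphi(x)$ iff ($*\Vdash\varphi(a)$ for all sets $a$) and $P\Vdash\forall x\,\varphi(x)$.

These are the ordinary truth clauses, with a *side condition* about $P$ in the last two. They have four properties.

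**(a)** *If $*\Vdash\varphi$, then $P\Vdash\varphi$.* This is an induction on $\varphi$, with (2) for atomic formulas and the side conditions for $\to$ and $\forall$.

**(b)** *$*\Vdash\forall x\in a\,\varphi(x)$ iff $*\Vdash\varphi(b)$ for all $b\in a$, and similarly for $\exists$.* Only the side conditions for $\forall$ need comment. If $*\Vdash\varphi(b)$ for all $b\in a$, then (a) and (1) show that $P$ forces $\forall x\,(x\in a\to\varphi(x))$, and hence each of its instances.

**(c)** *A bounded sentence is forced at $*$ iff it is true.* This is an induction using (b). The side condition for a true implication holds by (2).

**(d)** *The sentences forced at $*$ are closed under intuitionistic deduction.* We show by induction on natural deductions $\Gamma\vdash\varphi$ that, for every assignment of sets to the free variables, $*\Vdash\Gamma$ implies $*\Vdash\varphi$. If $*\Vdash\Gamma$, then $P\Vdash\varphi$ by (a) and Soundness. This supplies the side conditions in $\to$-introduction and $\forall$-introduction. Everything else is checked as for ordinary truth.

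We now show that $*$ forces each axiom of CZF. Since $P$ forces the axiom, the side conditions for its leading universal quantifiers hold, as does the one for its main implication if it has one. So we may fix sets as parameters.

*Axioms of the form $\delta$ or $\exists y\,\delta$.* These are true, so they are forced by (c).

*Set Induction.* Suppose $*$ forces the hypothesis. By (b) and $\in$-induction, $*\Vdash\varphi(a)$ for all $a$. By (a), $P$ forces the hypothesis, and hence $P\Vdash\forall x\,\varphi(x)$. Thus $*\Vdash\forall x\,\varphi(x)$.

*Strong Collection.* By (b), what must be shown is exactly Strong Collection for the formula "$*\Vdash\varphi(x,y)$". This holds in the metatheory.

*Fullness.* Given $a,b$, take a full set $c\subseteq\mathrm{mv}(a,b)$. By (c), $*$ forces $c\subseteq\mathrm{mv}(a,b)$ and every standard instance of
$$\forall r\,\bigl(r\in\mathrm{mv}(a,b)\to\exists s\in c\ s\subseteq r\bigr).$$
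It remains to show that $P$ forces this sentence. Let $p\in P$ force $\rho\in\mathrm{mv}(a,b)$. By (1), the set
$$r=\{z\in a\times b: p\Vdash z\in\rho\}\tag{3}$$
belongs to $\mathrm{mv}(a,b)$. Take $s\in c$ with $s\subseteq r$. The least neighbourhood of $p$ is contained in $[\![z\in\rho]\!]$ for every $z\in s$. So $p\Vdash s\subseteq\rho$ by (1), as required.

By (d), $*\Vdash\exists x\,\chi(x)$. Thus $*\Vdash\chi(c)$ for some set $c$, and (a) finishes the proof. ∎

## 4. Proof of Theorem 1

Let $A=\omega$, $B=2$ and $D=A\times B$. Add two new points to form $X=D\cup\{g,\infty\}$, with basic open sets
$$\{g\},\qquad \{g,z\}\quad(z\in D),\qquad X\setminus F\quad(F\subseteq D\text{ finite}).$$
Every inhabited open set contains $g$, so **whatever is forced at some point is forced at $g$**. The set $P=D\cup\{g\}$ is open, and each $p\in P$ has the least neighbourhood $\{g,p\}$.

Let $\rho$ be the name with domain $\{\check z:z\in D\}$ and $\rho(\check z)=X\setminus\{z\}$. Informally, $\rho$ is $D$ with the current point deleted. By (2),
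$$[\![z\in\rho]\!]=X\setminus\{z\}\qquad(z\in D).\tag{4}$$
We have $X\Vdash\rho\subseteq D$, and for each $a\in A$ the sets $X\setminus\{(a,0)\}$ and $X\setminus\{(a,1)\}$ cover $X$. Hence $X\Vdash\rho\in\mathrm{mv}(A,B)$.

Suppose that $\chi$ defines in CZF a full subset of $\mathrm{mv}(A,B)$. By Proposition 2 there is a set $c$ with $P\Vdash\chi(c)$.

CZF proves that each member of $\mathrm{mv}(A,B)$ has a subset in the unique set satisfying $\chi$. Applying this to $\rho$ at $\infty$, we obtain a name $\sigma$ and a basic neighbourhood $W$ of $\infty$ such that
$$W\Vdash\ \sigma\in\mathrm{mv}(A,B)\ \wedge\ \sigma\subseteq\rho\ \wedge\ \forall x\,(\chi(x)\to\sigma\in x).$$
Since $W$ omits only finitely many points, there is $a\in A$ with $\{a\}\times B\subseteq W$. Since $g\Vdash\sigma\in\mathrm{mv}(A,B)$, by (1) there is $z\in\{a\}\times B$ with
$$g\Vdash z\in\sigma.$$

Now regard $z$ as a point of the space. It lies in $P\cap W$, so $z\Vdash\sigma\in c$. By (1), there is $s\in c$ with
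$$z\Vdash\sigma=s.$$
Then $g\Vdash\sigma=s$ as well, so $g\Vdash z\in s$. By (2), $z\in s$ is true and is forced everywhere. Therefore $z\Vdash z\in\sigma$, and so $z\Vdash z\in\rho$. This contradicts (4). Thus CZF defines no full subset of $\mathrm{mv}(\omega,2)$.

**Swan's instance.** Reason in CZF. Let $\bar n\in\omega^\omega$ be the constant function with value $n$. For $S\in\mathrm{mv}(\omega^\omega,\omega)$, put
$$S'=\{(n,\min(k,1)):(\bar n,k)\in S\}\in\mathrm{mv}(\omega,2).$$
Suppose $C\subseteq\mathrm{mv}(\omega^\omega,\omega)$ is full. Given $r\in\mathrm{mv}(\omega,2)$, some $S\in C$ is contained in $\{(f,i)\in\omega^\omega\times2:(f(0),i)\in r\}$, and then $S'\subseteq r$. So $\{S':S\in C\}$ is full in $\mathrm{mv}(\omega,2)$. A definition of $C$ would give a definition of this set, which we have just excluded.

**EP and wEP.** CZF proves that a full subset of $\mathrm{mv}(\omega,2)$ exists, so EP fails. The union of an inhabited set of full sets is full, so wEP fails too. ∎

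## 5. Two further consequences

### The consistency assumption

An inconsistent theory has EP, so the following is optimal.

**Theorem 3.** *Derivations showing that CZF defines a full subset of $\mathrm{mv}(\omega,2)$, or of $\mathrm{mv}(\omega^\omega,\omega)$, can be effectively transformed into a derivation of $\bot$ in CZF. Thus Theorem 1 needs only the consistency of CZF.*

*Proof.* We check that, for given derivations, the argument above can be carried out in CZF. For Soundness we use Gambino's theorem [5]: over a set-presented formal topology, CZF proves that the Heyting-valued interpretation is sound for intuitionistic logic with equality and validates each axiom of CZF. Here *set-presented* means that each basic open is assigned a set of covers of it, such that every cover of it includes one of them.

Take $g=(0,2)$ and $\infty=(1,2)$, so that $X$ has decidable equality. The basis in §4 is a set closed under binary intersections. It gives a formal topology, ordered by inclusion, in which $\mathcal U$ covers $U$ when $U\subseteq\bigcup\mathcal U$.

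Each basic open is compact, constructively. Given a cover of $\{g,p\}$ with $p\in P$, a member containing $p$ suffices. Given a cover of $X\setminus F$, a member containing $\infty$ leaves only finitely many points to cover. So the finite covers form a set-presentation.

Gambino's truth values are classes of basic opens closed under covering. Taking unions identifies them with the open subclasses of $X$, and the clauses become those of §2. Atomic truth values are sets. Hence (3) exists by Bounded Separation, and it is the only set we separate by a forcing condition. The other steps in §§2–4 use only intuitionistic logic, the axioms of CZF and decidability of equality on $X$. ∎

### Dependent choice

Relativized dependent choice (RDC) is the following schema. If $\varphi(u)$ and $\forall x\,(\varphi(x)\to\exists y\,(\varphi(y)\wedge\psi(x,y)))$, then there is a function $f$ on $\omega$ with $f(0)=u$ and
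$$\forall n\in\omega\ \exists x\,\exists y\,\bigl((n,x)\in f\wedge(n+1,y)\in f\wedge\varphi(x)\wedge\psi(x,y)\bigr).$$
It implies DC and countable choice. Under countable choice $2^\omega$ is full in $\mathrm{mv}(\omega,2)$, but Swan's instance remains a counterexample.

**Theorem 4.** *CZF + RDC defines no full subset of $\mathrm{mv}(\omega^\omega,\omega)$. Hence no theory between CZF and CZF + RDC has EP or wEP.*

*Proof.* Work in ZFC. Define $X$ and $P$ as in §4, but with $A=\omega^\omega$, $B=\omega$, and "countable" in place of "finite". Countable intersections of open sets are now open. We check three things.

*RDC is forced everywhere.* Suppose $p$ forces its hypothesis, with a name $\sigma_0$ for $u$. By RDC in the metatheory, choose names $\sigma_1,\sigma_2,\dots$ with $p\Vdash\varphi(\sigma_n)\wedge\psi(\sigma_n,\sigma_{n+1})$ for all $n$. The intersection of these truth values is a neighbourhood of $p$. By (1), the usual name for the sequence $n\mapsto\sigma_n$ witnesses the conclusion there.

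*RDC is forced at $*$.* Suppose $*$ forces the hypothesis. Apply RDC in the metatheory to "$*\Vdash\varphi(x)$" and "$*\Vdash\psi(x,y)$". By (b) and (c), the resulting function witnesses the conclusion at $*$. Hence Proposition 2 holds on this space for CZF + RDC.

*The standard name of $A$ is forced to be Baire space.* By (2), its elements are forced to be functions $\omega\to\omega$. Conversely, suppose $U=[\![\tau:\omega\to\omega]\!]$ is nonempty. Then $g\in U$. Let $f(n)$ be the unique $m$ with $g\Vdash(n,m)\in\tau$. For each $n$, every $p\in U$ forces $(n,m)\in\tau$ for some $m$. Then $g$ forces this too, so $m=f(n)$. Hence $U\Vdash f\subseteq\tau$, and so $U\Vdash\tau=f\wedge f\in A$.

The contradiction in §4 now follows as before. The set $W$ omits only countably many points and $A$ is uncountable, so there is again $a\in A$ with $\{a\}\times B\subseteq W$.

Finally, every intermediate theory proves Fullness, and a full set defined in it would also be defined in CZF + RDC. So EP and wEP fail for it as in §4. ∎
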